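\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\En}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\bA}{\mathbf A}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Derivative Formula and Harnack Inequality of Every Power for Degenerate Functional SDEs with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
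\maketitle

\begin{abstract}
A Bismut type derivative formula is proved for degenerate functional SDEs with multiplicative noise, without a Lyapunov function. Besides non-explosion, the only global assumption is a first moment of the local Lipschitz constant of the memory term, and no lower moment suffices. For Lipschitz coefficients and a noise coefficient of ellipticity ratio $\kappa$, the Harnack inequality is proved for every power $p>1$, with optimal dependence on time. Its constant grows like $(p-1)^{-\gamma}$ as $p\downarrow1$. The critical $\gamma$ is of order $\kappa^2$, and equals $(\kappa+\sqrt{\kappa^2-1})^2$ for non-degenerate equations.
\end{abstract}

\section{Introduction}

Coupling by change of measure \cite{ATW} has become a standard route to derivative formulae and to the dimension-free Harnack inequality of \cite{W97}. For degenerate SDEs without memory, derivative formulae can be found in \cite{Z,AT,GW,WZ}. Bao, Wang and Yuan \cite{BWY} treated degenerate functional SDEs with additive noise, under a Lyapunov condition which controls the local Lipschitz constants of the whole drift. Later work admits singular \cite{HL} or distribution dependent \cite{BRW} drifts, but to our knowledge the non-asymptotic results for degenerate equations with memory all require additive noise. For non-degenerate equations with multiplicative noise, derivative formulae are given in \cite{BWY2,BRW} and Harnack inequalities in \cite{W11,WY,R}, the latter only for powers above a threshold determined by the noise. (The recent kinetic Harnack inequality of \cite{HZ} allows measurable coefficients, but compares two different times.) In this paper we remove the additivity of the noise, the Lyapunov condition and the threshold, and show by examples how far one can go.

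Let $m\ge0$, $d\ge1$, $r_0>0$, and equip $\C=C([-r_0,0];\R^{m+d})$ with the uniform norm. We study $U=(X,Y)$ solving
\begin{equation}\label{E}
\begin{cases}\dd X(t)=\{AX(t)+MY(t)\}\dd t,\\
\dd Y(t)=\{Z(U(t))+b(U_t)\}\dd t+\sigma(U(t))\dd B(t).\end{cases}
\end{equation}
Here $U_t=U(t+\cdot)\in\C$, $B$ is a $d$-dimensional Brownian motion, $Z:\R^{m+d}\to\R^d$, $b:\C\to\R^d$ and $\sigma:\R^{m+d}\to\R^{d\times d}$. The constant matrices $A,M$ satisfy
$$\operatorname{Rank}[M,AM,\dots,A^kM]=m$$
for some $0\le k\le m-1$; if $m=0$ we put $k=-1$. Our standing assumption is

\paragraph{(A)} \emph{$Z,b,\sigma$ are Lipschitz on bounded sets, every $\sigma(z)$ is invertible, and the solution is non-explosive for every $U_0\in\C$.}

\medskip
Let $P_Tf(\xi)=\E^\xi f(U_T)$ for $f\in\B_b(\C)$, the bounded measurable functions on $\C$. Set
$$\bA=\begin{pmatrix}A&M\\0&0\end{pmatrix},\quad J=\begin{pmatrix}0\\I_d\end{pmatrix},\quad G_t=\int_0^t\e^{-s\bA}JJ^*\e^{-s\bA^*}\dd s,\quad |z|_t^2=\la G_t^{-1}z,z\ra .$$
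By Lemma \ref{L1} below, for $z=(x,y)$ and $t\in(0,1]$,
\begin{equation}\label{rate}
|z|_t^2\le c\,\{t^{-2k-3}|x|^2+t^{-1}|y|^2\}.
\end{equation}
We always take $T>r_0$, which is necessary since $U_T$ contains $U(0)$ otherwise, and we write $t_0=1\wedge(T-r_0)$. The memory term is measured by
$$\Lambda(\zeta)=\|\sigma(\zeta(0))^{-1}\|\sup_{0<\|\zeta'\|_\infty\le1}\frac{|b(\zeta+\zeta')-b(\zeta)|}{\|\zeta'\|_\infty},$$
through the following condition, where $q>0$:
$$\sup_{\|\zeta\|_\infty\le\rho}\E^\zeta\Big(\int_0^{r_0}\Lambda(U_s)^2\dd s\Big)^{q/2}<\infty\quad\text{for all }\rho>0.\leqno(H_q)$$

To state the formula, let $\delta_n=8^{-n}t_0$, $\tau_1=0$ and
$$\tau_{n+1}=(\tau_n+\delta_n)\wedge\inf\{s\ge\tau_n:|U(s)-U(\tau_n)|\ge2^{-n}\},\qquad\tau=\lim_n\tau_n<t_0.$$
Put $\ell(s)=\tau_n+\delta_n-s$ on $[\tau_n,\tau_{n+1})$. Let $\nabla_h$ denote the right derivative along $h$. Given $h\in\C$, let $\Theta$ be the continuous process with $\Theta_0=h$ and
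\begin{equation}\label{Th}
\dd\Theta=\{\bA\Theta+Ju\}\dd s+J(\nabla_{\Theta}\sigma)(U)\dd B,\qquad u(s)=-J^*G_{\ell(s)}^{-1}\Theta(s)
\end{equation}
on $[0,\tau)$, while $\Theta$ and $u$ vanish on $[\tau,\infty)$. We shall see that it is well defined.

\begin{thm}\label{T1}
Assume {\bf(A)} and $(H_1)$, and let $Z,b,\sigma$ have right directional derivatives. Then for all $T>r_0$, $\xi,h\in\C$ and $f\in\B_b(\C)$,
\begin{equation}\label{Bis}
\nabla_hP_Tf(\xi)=\E^\xi\Big[f(U_T)\int_0^T\la N(s),\dd B(s)\ra\Big],
\end{equation}
where
$$N(s)=\sigma(U(s))^{-1}\big\{(\nabla_{\Theta(s)}Z)(U(s))+(\nabla_{\Theta_s}b)(U_s)-u(s)\big\}.$$
The difference quotients converge uniformly in $\|f\|_\infty\le1$.
\end{thm}

The hypotheses of \cite[Theorem 1.1]{BWY}, where $\sigma$ is constant, imply {\bf(A)} and every $(H_q)$; see Lemma 2.1 there. Here no growth condition is put on $\nabla Z$ or $\nabla\sigma$. For instance, if $b$ is Lipschitz and $\sigma^{-1}$ is bounded, then $(H_q)$ is automatic.

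\begin{cor}\label{C1}
In Theorem \ref{T1}, assume $(H_q)$ for some $q\ge1$. For every $\rho>0$ there is a constant $C$ such that, for all $T>r_0$, $\|\xi\|_\infty\le\rho$, $h\in\C$ and $f\in\B_b(\C)$,
$$|\nabla_hP_Tf(\xi)|\le C\,\|f(U_T)\|_{L^{q/(q-1)}(\P^\xi)}\big(|h(0)|_{t_0}+\|h\|_\infty\big).$$
\end{cor}

For the Harnack inequality we assume

\paragraph{(B)} \emph{$Z,b,\sigma$ are globally Lipschitz, and $\kappa:=\sup\|\sigma\|\cdot\sup\|\sigma^{-1}\|<\infty$.}

\medskip
Define $\gamma_*(\kappa)=(\kappa+\sqrt{\kappa^2-1})^2$, so that $\kappa^2\le\gamma_*(\kappa)<4\kappa^2$.

\begin{thm}\label{T2}
Assume {\bf(B)}. Let $\gamma=c_*\kappa^2$, where $c_*$ is a suitable constant depending only on $A,M$; if $m=0$, one may instead take any $\gamma>\gamma_*(\kappa)$. Then there is a constant $C$ such that
\begin{equation}\label{Har}
(P_Tf(\xi))^p\le P_Tf^p(\xi+h)\exp\Big[C\Big(\frac p{p-1}\Big)^{\gamma}\big(|h(0)|_{t_0}^2+\|h\|_\infty^2\big)\Big]
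\end{equation}
for all $p>1$, $T>r_0$, $\xi,h\in\C$ and $0\le f\in\B_b(\C)$. Consequently, for $f\ge1$ and another constant $C$,
$$P_T\log f(\xi)\le\log P_Tf(\xi+h)+C\big(|h(0)|_{t_0}^2+\|h\|_\infty^2\big).$$
\end{thm}

The full range $p>1$ appears to be new even when $m=0$ and $b=0$; compare the condition $p>(1+K_2K_3)^2$ in \cite[Theorem 4.1]{WY}. By \eqref{rate} the singularity in time is at most $t_0^{-2k-3}$, against $t_0^{-4k-3}$ in \cite[Theorem 1.5]{BWY}. The term $|h(0)|_{t_0}$ is optimal in both Corollary \ref{C1} and Theorem \ref{T2}. Indeed, for $Z=b=0$ and $\sigma=I$, the vector $\e^{-t\bA}U(t)$ is Gaussian with mean $\xi(0)$ and covariance $G_t$.

It is natural to ask whether $(H_1)$ can be dropped, and whether $\gamma=1$ is admissible, as it is for additive noise. Both answers are negative.

\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] For every $q\in(0,1)$ there is an equation with $Z=0$, $\sigma=I$ and bounded smooth $b$, satisfying {\bf(A)} and $(H_q)$, and there are $h\in\C$ and $f\in\B_b(\C)$, such that $\nabla_hP_Tf(0)=+\infty$ for all $T>r_0$.
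\item[$(2)$] For every $\kappa>1$ there are two equations satisfying {\bf(B)} with $b=0$, one with $m=d=1$ and one with $m=0$, $d=2$, for which \eqref{Har} fails whenever $\gamma<\gamma_*(\kappa)$.
\end{enumerate}
\end{thm}

Thus $\gamma_*(\kappa)$ is the critical exponent for the class of non-degenerate equations. For degenerate equations we determine only its order in $\kappa$. Also, Theorem \ref{T2} does not cover the superlinear drifts allowed for additive noise in \cite[Corollary 1.4]{BWY}; see however Remarks \ref{R1} and \ref{R2}.

We use several known ideas. The control in \eqref{Th} is the classical minimal energy feedback, which for $m=0$ is a singular drift of the kind used in \cite{W11}. Making the control act before an exit time is due to Thalmaier \cite{T}; see also \cite{AT}. Theorem \ref{T2} uses the control representation of \cite{F,BD,L}. Its key step, that the optimal control cannot concentrate its energy near time $0$, is a stochastic counterpart of the reverse H\"older estimates of Cannarsa and Cardaliaguet \cite{CC} for Hamilton--Jacobi equations (see \cite{GM} for such equations associated with linear control systems). The example in Theorem \ref{T3}(2) is modelled on their counterexample to Lipschitz regularity.

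Section 2 contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}, Section 3 that of Theorem \ref{T2}, and Section 4 the examples.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

Below, $c$ denotes constants depending only on $A,M$, whereas $C$ may also depend on the other coefficients and on $r_0$. With $F(\zeta)=Z(\zeta(0))+b(\zeta)$, equation \eqref{E} reads
$$\dd U=\{\bA U+JF(U_s)\}\dd s+J\sigma(U)\dd B.$$
The first lemma is essentially due to Seidman \cite{S}.

\begin{lem}\label{L1}
Estimate \eqref{rate} holds, and for $0<s\le t\le1$,
$$|z|^2\le ct|z|_t^2,\qquad\|J^*G_t^{-1}J\|\le\frac ct,\qquad|z|_t^2\le|z|_s^2\le c\Big(\frac ts\Big)^{2k+3}|z|_t^2.$$
\end{lem}

\begin{proof}
Let $\mathbb H_j=\sum_{i\le j}\bA^iJ\R^d$ and $\mathbb H_{-1}=\{0\}$. The rank condition gives $\mathbb H_{k+1}=\R^{m+d}$, so $G_t$ is invertible. Let $\Pi_j$ be the orthogonal projection onto $\mathbb H_j\cap\mathbb H_{j-1}^\perp$, and let $D_t=\sum_{j=0}^{k+1}t^{j+1/2}\Pi_j$. Then
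$$D_t^{-1}G_tD_t^{-1}=\int_0^1K_t(r)K_t(r)^*\dd r,\qquad K_t(r)=\sum_jt^{-j}\Pi_j\e^{-tr\bA}J.$$
Since $\Pi_j\bA^iJ=0$ for $i<j$, we have $K_t(r)\to\sum_j\frac{(-r)^j}{j!}\Pi_j\bA^jJ$ uniformly as $t\to0$. As $\Pi_j\bA^jJ$ and $\Pi_j$ have the same range, the limit of $D_t^{-1}G_tD_t^{-1}$ is positive definite. By continuity, $|z|_t^2$ is comparable to $\sum_jt^{-2j-1}|\Pi_jz|^2$, uniformly in $t\in(0,1]$. All assertions follow from this, $\Pi_0J=J$ and $G_s\le G_t$.
\end{proof}

\begin{lem}\label{L2}
Let $t\in(0,1]$, and let $\Delta$ solve on $[0,t)$
$$\dd\Delta=\{\bA\Delta+J(u+g)\}\dd s+J\Xi\,\dd B,\qquad u(s)=-J^*G_{t-s}^{-1}\Delta(s),$$
where $g,\Xi,\varphi$ are progressively measurable and $\|\Xi\|_{HS}\le L|\Delta|+\varphi$. Put $V(s)=|\Delta(s)|_{t-s}^2$ and $\Gamma=\sup_{s<t}V(s)+\int_0^t|u|^2\dd s$. Then
\begin{equation}\label{G1}
\E\Gamma\le c\,\e^{cL^2}\,\E\Big[|\Delta(0)|_t^2+\int_0^t\Big\{\Big(\frac st\Big)^{1/2}|g|^2+\frac{\varphi^2}{t-s}\Big\}\dd s\Big].
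\end{equation}
If $g=0$ and $\varphi=0$, then for $q\ge1$,
\begin{equation}\label{G2}
\E[\Gamma^q\,|\,\F_0]\le C(q,L)\,|\Delta(0)|_t^{2q}.
\end{equation}
Moreover $|\Delta(s)|^2\le c(t-s)\Gamma$, so that $\Delta(t-)=0$ if $\Gamma<\infty$.
\end{lem}

\begin{proof}
Since $G_t'=JJ^*-\bA G_t-G_t\bA^*$, It\^o's formula gives
\begin{equation}\label{dV}
\dd V=\big\{-|u|^2-2\la u,g\ra+\operatorname{tr}(\Xi^*J^*G_{t-s}^{-1}J\Xi)\big\}\dd s+\dd\M,
\end{equation}
where $\dd\M=-2\la u,\Xi\,\dd B\ra$. Let $\varrho=\|\Xi\|_{HS}^2/(t-s)$. By Lemma \ref{L1}, the trace is at most $c\varrho$, and
$$|u|^2\le\frac{cV}{t-s},\qquad\varrho\le cL^2V+\frac{2\varphi^2}{t-s},\qquad\dd\la\M\ra\le cV\varrho\,\dd s.$$
For $s\le t/2$ we use $2|u||g|\le(t/s)^{1/2}|u|^2+(s/t)^{1/2}|g|^2$, and for $s>t/2$ we use $2|u||g|\le\frac12|u|^2+2|g|^2$. In both cases,
$$\dd V+\tfrac12|u|^2\dd s\le\big\{c(st)^{-1/2}V+3(s/t)^{1/2}|g|^2+c\varrho\big\}\dd s+\dd\M.$$
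By the Burkholder--Davis--Gundy (BDG) inequality,
$$\E\sup_{[0,s]}|\M|\le\tfrac14\E\sup_{[0,s]}V+c\,\E\int_0^s\varrho\,\dd r.$$
As $\int_0^t(st)^{-1/2}\dd s=2$, localization and Gronwall's lemma give \eqref{G1}. If $g=0$ and $\varphi=0$, then $\dd V+|u|^2\dd s\le cL^2V\dd s+\dd\M$ with $\dd\la\M\ra\le cL^2V^2\dd s$, and the same argument in $L^q$ gives \eqref{G2}. The last assertion follows from Lemma \ref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\|\xi\|_\infty\le\rho$. The constants $C$ may depend on $\rho$, but not on $T$, $h$, $n$ or $\ve$. By construction, $\|U_s\|_\infty\le\rho+1$ for $s\le\tau$.

(a) \emph{The coupling.} Let $\hat\sigma$ be a globally Lipschitz function equal to $\sigma$ on $\{|z|\le\rho+2\}$. For $\ve>0$, define $(\Theta^\ve,u^\ve)$ as in \eqref{Th}, with $(\nabla_\Theta\sigma)(U)$ replaced by
$$\ve^{-1}\{\hat\sigma(U+\ve\Theta^\ve)-\hat\sigma(U)\}.$$
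Write $(\Theta^0,u^0)=(\Theta,u)$. For every $\ve\ge0$ the noise coefficient is Lipschitz in $\Theta^\ve$, uniformly in $\ve$, and vanishes at $0$. So the equation can be solved successively on the intervals $[\tau_n,\tau_{n+1})$. On each of them Lemma \ref{L2} applies with $t=\delta_n$, if we set $\Xi=0$ after $\tau_{n+1}$. For a process $\Delta$, put
$$\Gamma_n(\Delta)=\sup_{[\tau_n,\tau_{n+1})}|\Delta(s)|_{\ell(s)}^2+\int_{\tau_n}^{\tau_{n+1}}|J^*G_{\ell(s)}^{-1}\Delta(s)|^2\dd s.$$
Let $\Omega_n=\{\tau_{n+1}<\tau_n+\delta_n\}$. The coefficients of $U$ are bounded before $\tau$, so Chebyshev's inequality gives
$$\P(\Omega_n|\F_{\tau_n})\le C4^n\delta_n\le C2^{-n}.$$
Outside $\Omega_n$ we have $\Theta^\ve(\tau_{n+1})=0$, and $\Theta^\ve$ stays at $0$ afterwards. Almost surely this happens for some $n$, so $\Theta^\ve$ is continuous on $[-r_0,\infty)$.

Since $\ell\le\delta_n=8\delta_{n+1}$ on $[\tau_n,\tau_{n+1})$, Lemma \ref{L1} gives
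\begin{equation}\label{step}
|\Theta^\ve(\tau_{n+1})|_{\delta_{n+1}}^2\le c\,\Gamma_n(\Theta^\ve)1_{\Omega_n}.
\end{equation}
By \eqref{G2} with exponent $2q$ and the conditional Cauchy--Schwarz inequality, the numbers $a_n=\E|\Theta^\ve(\tau_n)|_{\delta_n}^{2q}$ satisfy $a_{n+1}\le C_q2^{-n/2}a_n$. They therefore decay faster than any geometric sequence. Using \eqref{G2} again, we get
\begin{equation}\label{mom}
\|\Gamma_n(\Theta^\ve)\|_{L^q(\P)}\le C_q2^{-n}|h(0)|_{t_0}^2,\qquad n\ge1,\ q\ge1,\ \ve\ge0.
\end{equation}
Writing $S_\ve=\sup_{s\ge-r_0}|\Theta^\ve(s)|$ and $\|\cdot\|_2$ for the norm of $L^2([0,T])$, we deduce
\begin{equation}\label{mom2}
\big\|S_\ve+\|u^\ve\|_2\big\|_{L^q(\P)}\le C_q\big(|h(0)|_{t_0}+\|h\|_\infty\big).
\end{equation}

(b) \emph{Convergence of the coupling.} The process $\Delta=\Theta^\ve-\Theta$ satisfies the assumptions of Lemma \ref{L2} on each interval, with $g=0$ and
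$$\varphi=\varphi_\ve:=\big\|\ve^{-1}\{\hat\sigma(U+\ve\Theta)-\hat\sigma(U)\}-(\nabla_\Theta\sigma)(U)\big\|_{HS}1_{[\tau_n,\tau_{n+1})}.$$
Here $\varphi_\ve\to0$ pointwise, and $\varphi_\ve^2/\ell\le C|\Theta|_\ell^2\le C\Gamma_n(\Theta)$. By \eqref{G1}, the analogue of \eqref{step} for $\Delta$, and dominated convergence,
$$\E\Gamma_n(\Delta)\le C\,\E\Gamma_{n-1}(\Delta)+o(1)\quad\text{as }\ve\to0,$$
where $\Gamma_0:=0$. Hence $\E\Gamma_n(\Delta)\to0$ for each $n$. By \eqref{mom} we may sum over $n$, and obtain
\begin{equation}\label{conv}
\E\Big[\sup_s|\Theta^\ve(s)-\Theta(s)|^2+\|u^\ve-u\|_2^2\Big]\to0.
\end{equation}

(c) \emph{Convergence of the Girsanov drift.} Let $\ve\|h\|_\infty<1$, $U^\ve=U+\ve\Theta^\ve$ and $\theta_\ve=\inf\{s\ge0:\ve|\Theta^\ve(s)|\ge1\}$. Then $U^\ve_T=U_T$, and $\P(\theta_\ve<\infty)=O(\ve^2)$ by \eqref{mom2}. Define
$$N^\ve(s)=1_{\{s<\theta_\ve\}}\,\sigma(U^\ve(s))^{-1}\big\{\ve^{-1}[F(U^\ve_s)-F(U_s)]-u^\ve(s)\big\}.$$
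Up to time $\theta_\ve$ we have
\begin{equation}\label{Ue}
\dd U^\ve=\{\bA U^\ve+JF(U_s^\ve)\}\dd s+J\sigma(U^\ve)\{\dd B-\ve N^\ve\dd s\}.
\end{equation}
For $s<\tau\wedge\theta_\ve$, both segments lie in the ball of radius $\rho+2$, so $|N^\ve|\le C(S_\ve+|u^\ve|)$. For $s\ge\tau$ we have $U^\ve(s)=U(s)$. Thus the terms with $Z$ cancel, $|N^\ve(s)|\le S_\ve\Lambda(U_s)$, and $N^\ve(s)=0$ for $s\ge\tau+r_0$. Therefore
\begin{equation}\label{dom}
\|N^\ve\|_2\le C(S_\ve+\|u^\ve\|_2)+S_\ve\Upsilon,\qquad\Upsilon:=\Big(\int_\tau^{\tau+r_0}\Lambda(U_s)^2\dd s\Big)^{1/2}.
\end{equation}
The same bound with $\ve=0$ holds for $N$.

The strong Markov property and $(H_1)$ give $\E[\Upsilon|\F_\tau]\le C$. Since $S_\ve$ is $\F_\tau$-measurable, \eqref{conv} shows that the right side of \eqref{dom} converges in $L^1(\P)$. So $\|N^\ve\|_2$ is uniformly integrable along any sequence $\ve\to0$. Moreover, $F$ is Lipschitz on bounded sets and directionally differentiable, so \eqref{conv} gives $\|N^\ve-N\|_2\to0$ in probability. Hence $\E\|N^\ve-N\|_2\to0$.

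(d) \emph{Conclusion.} Let $\M^\ve=\ve\int_0^\cdot\la N^\ve,\dd B\ra$ and $H_\ve=\sup_{[0,T]}|\M^\ve|+\ve\|N^\ve\|_2$. By (c) and the BDG inequality, $\ve^{-1}\M^\ve\to\int_0^\cdot\la N,\dd B\ra$ uniformly on $[0,T]$ in $L^1(\P)$. Thus $H_\ve/\ve$ converges in $L^1(\P)$, and in particular $\P(H_\ve\ge1)=o(\ve)$.

Let $\nu_\ve$ be the minimum of $T$, $\theta_\ve$ and the first time at which $|\M^\ve|$ or $\la\M^\ve\ra$ reaches $1$. Then $\P(\nu_\ve<T)=o(\ve)$. The density
$$R_\ve=\exp\big[\M^\ve(\nu_\ve)-\tfrac12\la\M^\ve\ra(\nu_\ve)\big]$$
satisfies $R_\ve\le\e$ and $|R_\ve-1|\le\e H_\ve$. Consequently $(R_\ve-1)/\ve\to\int_0^T\la N,\dd B\ra$, first in probability and then in $L^1(\P)$.

Under $R_\ve\P$, the process $B-\ve\int_0^{\cdot\wedge\nu_\ve}N^\ve\dd s$ is a Brownian motion. By \eqref{Ue} and pathwise uniqueness, the solution of \eqref{E} driven by it and started at $\xi+\ve h$ equals $U^\ve$ up to $\nu_\ve$. Since $U^\ve_T=U_T$,
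$$\big|P_Tf(\xi+\ve h)-\E[R_\ve f(U_T)]\big|\le2\e\|f\|_\infty\P(\nu_\ve<T)=\|f\|_\infty\,o(\ve).$$
Subtracting $P_Tf(\xi)=\E f(U_T)$ and dividing by $\ve$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By $(H_q)$ we have $\E[\Upsilon^q|\F_\tau]\le C$. So \eqref{dom} for $N$ and \eqref{mom2} give $(\E\|N\|_2^q)^{1/q}\le C(|h(0)|_{t_0}+\|h\|_\infty)$. Now apply the H\"older and BDG inequalities to \eqref{Bis}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We represent $\log P_Tf(\xi)$ by an optimal control $w$, and steer the solution from $\xi+h$ onto the controlled trajectory within a time $t$. Before $t$ the two noise coefficients differ, so the energy of $w$ gets multiplied by a factor of order $\kappa^2$. After $t$ there is no such factor. It thus suffices to show that $w$ spends only a small fraction of its energy on a short initial interval. We start with the easy half of the variational formula of \cite{BD}.

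\begin{lem}\label{L3}
Assume {\bf(A)}. Let $\bar B$ be a Brownian motion under $\Q$, and let $\tilde w$ be progressively measurable with $\E_\Q\|\tilde w\|_2^2<\infty$. Suppose $\tilde U$ solves \eqref{E} on $[0,T]$ with $\dd\bar B+\tilde w\,\dd s$ in place of $\dd B$, and $\tilde U_0=\xi'$. Then for $f\in\B_b(\C)$ with $\inf f>0$,
$$\E_\Q\log f(\tilde U_T)\le\log P_Tf(\xi')+\tfrac12\E_\Q\|\tilde w\|_2^2.$$
\end{lem}

\begin{proof}
Let $w_n$ be $\tilde w$ switched off once $\int_0^s|\tilde w|^2\dd r$ reaches $n$, and let $U^n$ be the corresponding solution. Put $R_n=\exp[-\int_0^T\la w_n,\dd\bar B\ra-\frac12\|w_n\|_2^2]$. By Girsanov's theorem and Jensen's inequality,
$$\log P_Tf(\xi')=\log\E_\Q[R_nf(U^n_T)]\ge\E_\Q\log f(U^n_T)-\tfrac12\E_\Q\|w_n\|_2^2.$$
Since $U^n=\tilde U$ on $\{\|\tilde w\|_2^2<n\}$, we may let $n\to\infty$.
\end{proof}

The next lemma is deterministic. It replaces a control $g$ by one which has the same effect at time $t$ but is less concentrated near $0$.

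\begin{lem}\label{L4}
Let $\alpha\in(0,1)$. For each $t\in(0,1]$ there is a non-anticipating linear map $g\mapsto a^t$ on $L^2([0,t];\R^d)$ with the following properties. The solution of $(\Delta^0)'=\bA\Delta^0+J(a^t-g)$, $\Delta^0(0)=0$, satisfies
\begin{equation}\label{a1}
\sup_{s<t}\frac{|\Delta^0(s)|^2}{t-s}+\int_0^t|a^t|^2\dd s\le c\int_0^t|g|^2\dd s,
\end{equation}
and
\begin{equation}\label{a2}
\int_0^{t_0}t^{-1-\alpha}\int_0^t|a^t|^2\dd s\,\dd t\le K\int_0^{t_0}s^{-\alpha}|g|^2\dd s.
\end{equation}
Here $K\ge1$ depends only on $A,M$. If $m=0$, one may take $K=4/(1+\alpha)^2$.
\end{lem}

\begin{proof}
In general, take $a^t(s)=-J^*G_{t-s}^{-1}\Delta^0(s)$. Lemma \ref{L2} with $\Xi=0$ gives \eqref{a1} and $\int_0^t|a^t|^2\dd s\le c\int_0^t(s/t)^{1/2}|g|^2\dd s$. Then \eqref{a2} follows from Fubini's theorem.

If $m=0$, let $\beta=(1+\alpha)/2$, $x(s)=\int_0^sg\,\dd r$ and
$$a^t(s)=\frac{\dd}{\dd s}\Big[\Big(\frac st\Big)^{1-\beta}x(s)\Big]=\Big(\frac st\Big)^{1-\beta}\Big\{g(s)+(1-\beta)\frac{x(s)}s\Big\}.$$
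Then $|\Delta^0(s)|\le(1-s/t)|x(s)|$, and \eqref{a1} follows from the Cauchy--Schwarz and Hardy inequalities. Let $\|\cdot\|_{(\alpha)}$ be the norm of $L^2([0,t_0],s^{-\alpha}\dd s)$. By Fubini's theorem, the left side of \eqref{a2} is at most $\|g+(1-\beta)x/s\|_{(\alpha)}^2$. Since $x(s)/s=\int_0^1g(rs)\dd r$, Minkowski's inequality gives
$$\|x/s\|_{(\alpha)}\le\int_0^1r^{(\alpha-1)/2}\dd r\,\|g\|_{(\alpha)}=\beta^{-1}\|g\|_{(\alpha)}.$$
So \eqref{a2} holds with $K=(1+(1-\beta)/\beta)^2=\beta^{-2}$.
\end{proof}

From now on we assume {\bf(B)}, and fix $\alpha\in(0,1)$ such that
\begin{equation}\label{alpha}
\alpha K\kappa^2<1.
\end{equation}
In general we take $\alpha=1/(2K\kappa^2)$. For $m=0$, condition \eqref{alpha} reads $4\alpha\kappa^2<(1+\alpha)^2$, that is, $1/\alpha>\gamma_*(\kappa)$. Hence it suffices to prove \eqref{Har} with $\gamma=(2k+3)/\alpha$. By density in $L^p$ of the sum of the two laws, we may assume that $f$ is bounded and Lipschitz with $\inf f>0$. Constants $C$ will not depend on $f,\xi,h,p,T$.

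Let $U_0=\xi$ and work with the Brownian filtration. The martingale
$$R(s)=P_{T-s}f(U_s)/P_Tf(\xi)$$
is bounded above and away from $0$. Write $\dd R=R\la w,\dd B\ra$ and $\Q=R(T)\P$. Then $\bar B=B-\int_0^\cdot w\,\dd s$ is a $\Q$-Brownian motion. Put
$$g=\sigma(U)w,\qquad\En(t)=\E_\Q\int_0^t|w|^2\dd s,\qquad\En=\En(T)<\infty.$$
Computing $\E_\Q\log R(T)$ gives
\begin{equation}\label{Fol}
\log P_Tf(\xi)=\E_\Q\log f(U_T)-\tfrac12\En.
\end{equation}

\begin{lem}\label{L5}
For $t\in(0,t_0]$, $\eta\in(0,1]$, $p\ge1$ and $h\in\C$,
\begin{equation}\label{mas}
\begin{split}
&2\log\frac{(P_Tf(\xi))^p}{P_Tf^p(\xi+h)}+(p-1)\En+\En(t)\\
&\quad\le(1+\eta)\sup\|\sigma^{-1}\|^2\,\E_\Q\int_0^t|a^t|^2\dd s+\frac C\eta\big(|h(0)|_t^2+\D\big)+C\sqrt{\En\D},
\end{split}
\end{equation}
where $\D=\|h\|_\infty^2+t|h(0)|_t^2+t\En(t)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L4} to $g$, path by path. On $[0,t)$, solve
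$$\dd\Delta^1=\{\bA\Delta^1+Ju\}\dd s+J\{\sigma(U+\Delta^0+\Delta^1)-\sigma(U)\}\dd\bar B,$$
with $u=-J^*G_{t-s}^{-1}\Delta^1$ and $\Delta^1(0)=h(0)$. Lemma \ref{L2} with $\varphi=C|\Delta^0|$, together with \eqref{a1}, yields
\begin{equation}\label{uu}
\E_\Q\Big[\sup_{s<t}|\Delta^1(s)|_{t-s}^2+\int_0^t|u|^2\dd s\Big]\le C\{|h(0)|_t^2+t\En(t)\}.
\end{equation}
Let $\Delta=h$ on $[-r_0,0]$, $\Delta=\Delta^0+\Delta^1$ on $[0,t)$, and $\Delta=0$ afterwards. Then $\Delta$ is continuous, and $\E_\Q\sup|\Delta|^2\le C\D$ by \eqref{a1}, \eqref{uu} and Lemma \ref{L1}.

Put $\tilde U=U+\Delta$ and $v(s)=F(U_s)-F(\tilde U_s)$. Then $\tilde U_T=U_T$. Since $v$ vanishes after $t+r_0$, we have $\E_\Q\|v\|_2^2\le C\D$. Recalling that
$$\dd U=\{\bA U+J(F(U_s)+g)\}\dd s+J\sigma(U)\dd\bar B,$$
we see that $\tilde U$ is as in Lemma \ref{L3}, with $\xi'=\xi+h$ and
$$\tilde w=\sigma(\tilde U)^{-1}(a^t+u+v)\ \text{ on }[0,t),\qquad\tilde w=w+\sigma(U)^{-1}v\ \text{ on }[t,T].$$
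By \eqref{uu}, $\E_\Q\|\tilde w\|_2^2$ is at most $\En-\En(t)$ plus the right side of \eqref{mas}. On the other hand, Lemma \ref{L3} for $f^p$ and \eqref{Fol} give
$$2\log\frac{(P_Tf(\xi))^p}{P_Tf^p(\xi+h)}\le\E_\Q\|\tilde w\|_2^2-p\En.$$
This proves \eqref{mas}.
\end{proof}

\begin{lem}\label{L6}
$\En(t)\le C(t/t_0)^\alpha\En$ for all $t\in(0,t_0]$.
\end{lem}

\begin{proof}
Let
$$I=\E_\Q\int_0^{t_0}s^{-\alpha}|w|^2\dd s=t_0^{-\alpha}\En(t_0)+\alpha\int_0^{t_0}t^{-1-\alpha}\En(t)\dd t.$$
We first check that $I$ is finite. By the usual stability estimate, the functions $P_sf$, $s\le T$, are uniformly Lipschitz. An independent copy $U'$ of $U$ satisfies $\E\|U_t-U_t'\|_\infty^2=O(t)$. Since $R$ is bounded below by a constant $r>0$,
$$r\En(t)\le\E\int_0^tR^2|w|^2\dd s=\operatorname{Var}R(t)=O(t).$$
The implied constant depends on $f$, but this suffices for $I<\infty$.

Now take $p=1$ and $h=0$ in \eqref{mas}. Then $\D=t\En(t)$ and $C\sqrt{\En\D}\le\eta\En(t)+C^2t\En/\eta$. Thus
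$$(1-\eta)\En(t)\le(1+\eta)\sup\|\sigma^{-1}\|^2\,\E_\Q\int_0^t|a^t|^2\dd s+\frac C\eta\,t\En.$$
Multiply by $\alpha t^{-1-\alpha}$, integrate over $(0,t_0]$ and use \eqref{a2}. This gives
$$(1-\eta)(I-t_0^{-\alpha}\En)\le(1+\eta)\alpha K\kappa^2I+\frac C\eta\En.$$
By \eqref{alpha} we can fix $\eta$ with $(1+\eta)\alpha K\kappa^2<1-\eta$. Hence $I\le Ct_0^{-\alpha}\En$, and it remains to note that $\En(t)\le t^\alpha I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\delta\in(0,1)$, take $\eta=1$ and $t=t_0\delta^{1/\alpha}\le\delta$ in \eqref{mas}. By \eqref{a1}, the right side is at most
$$C\En(t)+C|h(0)|_t^2+\delta\En+\frac C\delta\D\le\delta\En+C\Big\{\En(t)+|h(0)|_t^2+\frac{\|h\|_\infty^2}\delta\Big\}.$$
Lemma \ref{L6} gives $\En(t)\le C\delta\En$, and Lemma \ref{L1} gives $|h(0)|_t^2\le c\delta^{-\gamma}|h(0)|_{t_0}^2$. Since $\gamma\ge1$, there is $C_1\ge1$ such that
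$$2\log\frac{(P_Tf(\xi))^p}{P_Tf^p(\xi+h)}\le\{C_1\delta-(p-1)\}\En+C\delta^{-\gamma}\big(|h(0)|_{t_0}^2+\|h\|_\infty^2\big).$$
The choice $\delta=(p-1)/(C_1p)$ proves \eqref{Har}. For the log-Harnack inequality, apply \eqref{Har} to $\sqrt f$ with $p=2$ and use Jensen's inequality.
\end{proof}

\begin{rem}\label{R1}
Let $m=0$. As in \cite{WY}, one may relax the Lipschitz condition on $Z$ in {\bf(B)}: if $Z$ is locally Lipschitz and $\la Z(y)-Z(y'),y-y'\ra\le L|y-y'|^2$, then \eqref{Har} still holds for all $p>1$ with some finite $\gamma$. Indeed, in Lemma \ref{L5} replace $\Delta^0+\Delta^1$ by the solution of
$$\dd\Delta=\Big\{Z(U+\Delta)-Z(U)-\frac\Delta{t-s}-g\Big\}\dd s+\{\sigma(U+\Delta)-\sigma(U)\}\dd\bar B$$
with $\Delta(0)=h(0)$, and replace $F$ by $b$ in $v$. The new drift adds at most $2LV\dd s$ to \eqref{dV}, so \eqref{G1} persists with a constant depending on $L$. Thus \eqref{mas} holds with $C\,\E_\Q\int_0^t(s/t)^{1/2}|g|^2\dd s$ as the first term on the right. The rest of the proof is unchanged, provided $\alpha$ is small.
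\end{rem}

\begin{rem}\label{R2}
The log-Harnack inequality extends to superlinear drifts. Assume {\bf(A)}, let $\sigma$ be Lipschitz with $\sigma^{-1}$ bounded, and suppose
$$|F(\zeta+\zeta')-F(\zeta)|\le\|\zeta'\|_\infty\{\Lambda_0(\zeta)+L\|\zeta'\|_\infty^l\}$$
for some $L,l\ge0$ and measurable $\Lambda_0\ge0$. Carry out the construction of Lemma \ref{L5} with $\Q=\P$, $w=0$ and $t=t_0$. By \eqref{G2}, $\E\sup|\Delta|^q\le C_q\varrho^q$ for all $q\ge1$, where $\varrho=\|h\|_\infty+\sqrt{t_0}\,|h(0)|_{t_0}$. So for $f\ge1$, Lemma \ref{L3} bounds $P_T\log f(\xi)-\log P_Tf(\xi+h)$ by
$$C\Big\{|h(0)|_{t_0}^2+\varrho^2\Big(\E^\xi\int_0^{1+r_0}\Lambda_0(U_s)^4\dd s\Big)^{1/2}+\varrho^{2l+2}\Big\}.$$
\end{rem}

\section{Sharpness and Examples}

\begin{proof}[Proof of Theorem \ref{T3}$(1)$]
Let $m=0$, $d=2$, $r_0=1$ and $\frac12<a<\frac1{2q}$. Consider
$$\dd Y_1(t)=\dd B_1(t),\qquad\dd Y_2(t)=\arctan\big(Y_1(t-1)\e^{aY_1(t)^2}\big)\dd t+\dd B_2(t).$$
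Condition {\bf(A)} is clear. The partial derivatives of $\arctan(y'\e^{ay^2})$ are bounded by $a|y|$ and $\e^{ay^2}$. Hence $\Lambda(\zeta)\le C\exp[a(|\zeta_1(0)|+1)^2]$, and $(H_q)$ holds because $qa<\frac12$.

Take $h(s)=(-s,0)$ and $f(\zeta)=\arctan\zeta_2(0)$. Let $Y^\ve$ be the solution started at $\ve h$. For $T>1$,
$$Y_2^\ve(T)=Y_2^0(T)+\int_0^1\arctan\big(\ve(1-s)\e^{aB_1(s)^2}\big)\dd s,$$
and $|Y_2^0(T)|\le|B_2(T)|+2T$. By Fatou's lemma and independence,
$$\liminf_{\ve\downarrow0}\frac{P_Tf(\ve h)-P_Tf(0)}\ve\ge\E\Big[\frac1{1+(|B_2(T)|+2T)^2}\Big]\int_0^1(1-s)\,\E\e^{aB_1(s)^2}\dd s.$$
The right side is infinite, since $\E\e^{aB_1(s)^2}=\infty$ for $s\ge1/(2a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(2)$]
(a) \emph{The equations.} Let $\varsigma:\R\to[1,\kappa]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $\kappa$ on $[0,\infty)$. Choose $\phi_j\in C_c^\infty((-1,2))$ whose restrictions to $[0,1]$ are dense in $C([0,1])$. Choose $v_j\ge1+j\|\phi_j'\|_\infty$ with $v_{j+1}\ge\e^3v_j$. Put
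$$\psi(x)=\sum_j\phi_j(\log(x/v_j))\ \text{ for }x>0,\qquad\psi(x)=0\ \text{ for }x\le0.$$
Then $\psi$ is smooth and Lipschitz, $\psi'(x)\to0$ as $x\to\infty$, and $\psi(v_j\e^s)=\phi_j(s)$ on $[0,1]$. Consider
$$\dd Y=\varsigma(Y-\psi(X))\dd B$$
together with either
$$\dd X=(X+Y)\dd t\qquad\text{or}\qquad\dd X=X\dd t+\dd B',$$
where $B'$ is an independent Brownian motion. The first system has $m=d=1$. The second has $m=0$ and $d=2$. Both satisfy {\bf(B)} with ratio $\kappa$. Suppose that one of them satisfies \eqref{Har} with some $\gamma\ge0$.

(b) \emph{Reduction to one dimension.} Given $\phi\in C([0,1])$, take a subsequence along which $\phi_j\to\phi$ uniformly on $[0,1]$. Start from the constant segment $(v_j,y)$. Then $\sup_{s\le1}|X(s)-v_j\e^s|$ is bounded in $L^2$, uniformly in $j$. So $\psi(X(s))\to\phi(s)$ uniformly in $s\le1$, in probability. By Gronwall's lemma, $Y(1)\to\bar Y(1)$ in $L^2$, where
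$$\dd\bar Y(s)=\varsigma(\bar Y(s)-\phi(s))\dd B(s),\qquad\bar Y(0)=y.$$
Let $\phi(0)=0$ and define
$$\pi(s,y)=\P\big(\bar Y(1)\ge\phi(1)\,\big|\,\bar Y(s)=\phi(s)+y\big).$$
This is non-decreasing in $y$, by the comparison theorem. Apply \eqref{Har} with $T=r_0+1$, $\xi\equiv(v_j,1)$ and $h\equiv(0,-3)$ to bounded continuous functions of $Y(1)$. Let $j\to\infty$, and then let these functions decrease to $1_{[\phi(1),\infty)}$. We obtain
\begin{equation}\label{red}
\pi(0,1)^p\le\pi(0,-2)\exp[C(p-1)^{-\gamma}],\qquad1<p\le2,
\end{equation}
with $C$ independent of $\phi$.

(c) \emph{Comparison of the two starting points.} Fix $\alpha\in(1/\gamma_*(\kappa),1)$ and $\beta=(1+\alpha)/2$. Then $\mu:=\beta^2/(\kappa^2\alpha)<1$. Take $\phi(s)=\lambda s^\beta$ with $\lambda>0$.

Started at $1$, the process $\bar Y$ equals $1+\kappa B$ as long as the latter stays above $\phi$. The Cameron--Martin formula, symmetry and Jensen's inequality give, for $s\le1$,
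$$\P\Big(\sup_{[0,s]}|\kappa B-\phi|\le1\Big)\ge c_1\exp\Big[-\frac1{2\kappa^2}\int_0^s(\phi')^2\dd r\Big]=c_1\e^{-\mu\lambda^2s^\alpha/2},$$
where $c_1=\P(\sup_{[0,1]}|\kappa B|\le1)>0$. By the Markov property and monotonicity,
\begin{equation}\label{low}
\pi(0,1)\ge c_1\e^{-\mu\lambda^2s^\alpha/2}\pi(s,0),\qquad0\le s\le1.
\end{equation}
In particular, $\pi(0,1)\ge c_1\e^{-\lambda^2/2}$.

Started at $-2$, the process $\bar Y$ equals $B-2$ until $\theta=\inf\{s:B(s)=1+\phi(s)\}$, and $\bar Y(1)\ge\phi(1)$ forces $\theta\le1$. The strong Markov property, monotonicity and \eqref{low} give
$$\pi(0,-2)=\E[\pi(\theta,-1);\theta\le1]\le c_1^{-1}\pi(0,1)\,\E\big[\e^{\mu\lambda^2\theta^\alpha/2};\theta\le1\big].$$
Let $s_i=\rho^i$ for $i\ge0$, where $\rho^{2\beta}=(1+\mu)/2$. Then
$$\P(s_{i+1}<\theta\le s_i)\le\exp\Big[-\frac{(1+\lambda s_{i+1}^\beta)^2}{2s_i}\Big]\le\exp\Big[-\frac1{2s_i}-\frac{1+\mu}4\lambda^2s_i^\alpha\Big].$$
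Put $\nu=(1-\mu)/4$. Since $s^{-1}+\lambda^2s^\alpha\ge\lambda^{1/\beta}$ for all $s>0$,
$$\E\big[\e^{\mu\lambda^2\theta^\alpha/2};\theta\le1\big]\le\sum_i\exp\Big[-\frac1{2s_i}-\nu\lambda^2s_i^\alpha\Big]\le\e^{-\nu\lambda^{1/\beta}}\sum_i\e^{-1/(4s_i)}.$$
Hence $\pi(0,-2)\le C\e^{-\nu\lambda^{1/\beta}}\pi(0,1)$, with $C$ independent of $\lambda$.

(d) \emph{Conclusion.} Inserting the bounds of (c) into \eqref{red} gives
$$\nu\lambda^{1/\beta}\le C+\tfrac12(p-1)\lambda^2+C(p-1)^{-\gamma}.$$
Choose $p-1=\nu\lambda^{-\alpha/\beta}$. As $2-\alpha/\beta=1/\beta$, this becomes $\frac\nu2\lambda^{1/\beta}\le C+C\lambda^{\gamma\alpha/\beta}$ for all large $\lambda$. Therefore $\gamma\ge1/\alpha$. Letting $\alpha\downarrow1/\gamma_*(\kappa)$ completes the proof.
\end{proof}

\end{document}
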